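\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
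\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\fN}{\mathfrak N}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\allowdisplaybreaks

\title[OTOC up to the Heisenberg time]{Out-of-time-ordered correlators for Wigner matrices\\ up to the Heisenberg time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the out-of-time-ordered correlator (OTOC) of two observables of arbitrary rank, evolved by an $N\times N$ Wigner matrix, up to and somewhat beyond the Heisenberg time $t\sim N$. The OTOC equals an explicit function of the spectrum, up to an error that does not grow with time for $1\le |t|\le N$ and is optimal in $N$ and in the ranks. For bounded observables this error is $1/N$, and a deterministic formula holds with error $1/N+t^2/N^2$. The earlier errors were $t^2/N$ or larger. We also remove the restrictions on the rank exponents in the description of the relaxation regime by Cipolloni, Erd\H{o}s and Henheik. The main tool is a bound, in Hilbert--Schmidt norms only, on alternating products of deterministic matrices and microscopically oscillating functions of a Wigner matrix. It is derived from an approximate rotation invariance of the ensemble.
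\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

In a chaotic quantum system with Hamiltonian $W$, the Heisenberg evolution $A(t):=\ee^{-\ii tW}A\ee^{\ii tW}$ of an observable soon fails to commute with a second observable $B$, even if $[A,B]=0$. The standard measure of this effect is the \emph{out-of-time-ordered correlator (OTOC)}
\begin{equation}\label{eq:otoc}
\cC_{A,B}(t):=\tfrac12\big\langle |[A(t),B]|^2\big\rangle ,
\end{equation}
where $\av{\cdot}=N^{-1}\Tr$ and $N$ is the dimension of the state space; see \cite{GJW} for the physical background. The OTOC grows until the \emph{scrambling time} and settles near its thermal value at the \emph{relaxation time}. Much later, at the \emph{Heisenberg time} $t\sim N$, the dynamics starts to resolve individual eigenvalues. For unitarily invariant Hamiltonians all these regimes can be studied by integrating out the eigenvectors, which relates the OTOC to spectral form factors \cite{CHLY}. A general Wigner matrix has no such invariance.

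For Wigner matrices, Cipolloni, Erd\H{o}s and Henheik \cite[Theorem 2.2]{CEH} approximated the OTOC of traceless observables by a deterministic function, with an error
\begin{equation}\label{eq:old}
\ee^{|t|/N^{1/2-\epsilon}}\prod_{X=A,B}\bigg(\frac{t^4\av{X^2}^2+|t|\av{X^8}^{1/2}}{N}\bigg)^{1/2}.
\end{equation}
Here and in the rest of the introduction we ignore factors $N^\xi$ with arbitrarily small $\xi>0$. The Schatten norms in \eqref{eq:old} allowed them to detect a large peak of the OTOC for overlapping observables of low rank. However, \eqref{eq:old} exceeds the thermal value $\av{A^2}\av{B^2}$ once $|t|\gg N^{1/4}$, and for small ranks it does so already at times of order one. The earlier works of Cipolloni, Erd\H{o}s and Schr\"oder \cite{thermal,multiG} use operator norms; the error $t^2\|A\|^2\|B\|^2/N$ from \cite[Corollary 2.7]{multiG} reaches $|t|\ll N^{1/2}$ for bounded observables. Parraud and Schnelli \cite{PS} treat polynomials in several Wigner matrices with an error $t^4/N$. We know of no result on the OTOC of general Wigner matrices for $|t|\gg N^{1/2}$.

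Our main result, Theorem \ref{thm:OTOC}, shows that the OTOC is an explicit function of $\varphi_N(t):=\av{\ee^{\ii tW}}$ and $\varphi_N(2t)$, up to an error
\begin{equation}\label{eq:new}
\frac{\av{A^4}^{1/2}\av{B^4}^{1/2}+|\varphi_N(t)|\av{A^4B^4}^{1/2}}{N},\qquad |t|\le N .
\end{equation}
Both terms are optimal. Beyond the Heisenberg time we lose only a power of $|t|/N$. Replacing $\varphi_N$ by its limit gives a deterministic formula. It keeps the optimal error for $|t|\le N^{1/2}$ and, for bounded observables, remains informative for all $|t|\ll N$. We make one assumption that is absent from the statement in \cite{CEH}: the real and imaginary parts of each entry of $W$ are uncorrelated. This covers both standard symmetry classes.

The main tool is the estimate
\begin{equation}\label{eq:introchain}
\Big|\Big\langle \prod_{j=1}^k\big(\ee^{\ii t_jW}-\varphi_N(t_j)\big)A_j\Big\rangle\Big|\lesssim\frac1N\prod_{j=1}^k\av{|A_j|^2}^{1/2},\qquad |t_j|\le N,
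\end{equation}
for traceless deterministic $A_j$; see Theorem \ref{thm:chain}. The multi-resolvent local laws of \cite{multiG,A2,edgeETH,CEH} control such products by bounding a chain of resolvents at fixed spectral parameters and integrating afterwards. This ignores the oscillations in the integral and produces powers of $t$. We keep the integrals inside the quantities that we estimate.

For a rotation invariant ensemble, \eqref{eq:introchain} is a statement about Haar measure in which the size of $t_j$ plays no role. Infinitesimally, invariance means that $\E\cL F(W)=0$ for each generator $\cL$ of the rotations. This is the source of the Schwinger--Dyson equations for Haar measure; see e.g.\ \cite{CGM}. For a Wigner matrix we compute $\E \cL F$ by a cumulant expansion \cite{KKP}. The second order terms cancel, apart from a small diagonal contribution. The higher order terms are controlled in a class of tensor networks that is closed under differentiation. The only random matrix input for \eqref{eq:introchain} is the single resolvent local law, together with the bound on $\|W\|$.

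Two devices in the estimates have precedents: gaining from the summation over indices \cite{edgeETH,CEH}, and expanding again at an index that occurs an odd number of times \cite{SX}. For eigenvalues, Bourgade and Huang \cite{BH} recently derived approximate loop equations on the microscopic scale by a cumulant expansion. Eigenvector universality is usually proved dynamically \cite{BY,BL}; here no Dyson Brownian motion is used.

\subsection*{Notations}
We write $\mathring X=X^\circ:=X-\av X$ for the traceless part of a matrix, $X^{\mathsf T}$ for its transpose, $\|X\|$ for its operator norm, $\|X\|_p:=\av{|X|^p}^{1/p}$, and $\|X\|_{\rm F}:=(\Tr |X|^2)^{1/2}$. The standard basis vectors are $\bm e_a$ and $E_{ab}:=\bm e_a\bm e_b^{\mathsf T}$. Sums over $a,b,c$ run from $1$ to $N$, and $N$ is always large. The relation $f\lesssim g$ means $f\le Cg$ with $C$ independent of $N$.

An event holds \emph{with very high probability} if its probability exceeds $1-N^{-D}$ for every $D$ and all $N\ge N_0(D)$. We write $X\prec Y$ or $X=\mathcal O_\prec(Y)$ if, for every $\xi>0$, the bound $|X|\le N^\xi Y$ holds with very high probability, uniformly in all deterministic parameters. By a union bound, $\prec$ is stable under sums of polynomially many terms.

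\section{Main results}\label{sec:main}

Let $W=W^*$ be an $N\times N$ matrix with independent entries up to symmetry, where $\sqrt N w_{aa}$ has the law of a real random variable $\chi_{\rm d}$, and $\sqrt Nw_{ab}$, $a>b$, has the law of a real or complex random variable $\chi_{\rm od}$.

\begin{assumption}\label{ass}
We have $\E\chi_{\rm d}=\E\chi_{\rm od}=0$, $\E|\chi_{\rm od}|^2=1$ and $\sigma:=\E\chi_{\rm od}^2\in\R$. For each $p$ there is a constant $C_p$ with $\E|\chi_{\rm d}|^p+\E|\chi_{\rm od}|^p\le C_p$.
\end{assumption}

The real symmetric class corresponds to $\sigma=1$ and the standard complex Hermitian class to $\sigma=0$. With the semicircle density $\rho_{\rm sc}(x)=(2\pi)^{-1}\sqrt{(4-x^2)_+}$ and the Bessel function $J_1$, set
\[
\varphi_N(t):=\av{\ee^{\ii tW}},\qquad \varphi(t):=\int\ee^{\ii tx}\rho_{\rm sc}(x)\,\dd x=\frac{J_1(2t)}{t}.
\]
We recall that $|J_1(2t)|\le\min\{|t|,1\}$. For $\phi,\psi\in\C$, define the leading term and the error by
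\begin{align}
\cM(\phi,\psi)&:=\av{A^2}\av{B^2}\big(1-|\phi|^2\big)+\av{A^2B^2}|\phi|^2-\av{ABAB}|\phi|^4-2\av{AB}^2\big[\Re(\bar\phi^2\psi)-|\phi|^4\big],\label{eq:M}\\
\cE(t,\phi)&:=\frac{\min\{|t|,1\}}{N}\Big[\av{A^4}^{1/2}\av{B^4}^{1/2}+|\phi|\av{A^4B^4}^{1/2}\Big].\label{eq:E}
\end{align}

\begin{theorem}[OTOC up to the Heisenberg time]\label{thm:OTOC}
Let $W$ satisfy Assumption \ref{ass}, and let $A,B\in\C^{N\times N}$ be deterministic, self-adjoint and traceless.
\begin{itemize}
\item[(a)] Uniformly in $t\in\R$,
\begin{equation}\label{eq:maina}
\cC_{A,B}(t)=\cM\big(\varphi_N(t),\varphi_N(2t)\big)+\mathcal O_\prec\Big(\big(1+|t|/N\big)^{32}\,\cE\big(t,\varphi_N(t)\big)\Big).
\end{equation}
\item[(b)] Uniformly in $|t|\le N$,
\begin{equation}\label{eq:mainb}
\cC_{A,B}(t)=\cM\big(\varphi(t),\varphi(2t)\big)+\mathcal O_\prec\Big(\cE\big(t,\varphi(t)\big)+\frac{t^2}{N^2}\big[\av{A^2}\av{B^2}+\av{A^2B^2}\big]\Big).
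\end{equation}
For $|t|\le N^{1/2}$ the second error term is dominated by the first.
\end{itemize}
\end{theorem}

The proof is given in Section \ref{subsec:OTOCproof}.

\begin{remark}
We comment on the statement.
\begin{itemize}
\item[(i)] \emph{[Comparison]} By H\"older's inequality, the error in \eqref{eq:mainb} is $\lesssim |t|\av{A^8}^{1/4}\av{B^8}^{1/4}/N$, hence bounded by \eqref{eq:old}. For $|t|\ge N$ the bound \eqref{eq:old} is trivial. So, under Assumption \ref{ass}, Theorem \ref{thm:OTOC} contains \cite[Theorem 2.2]{CEH}, subject to the next item.
\item[(ii)] \emph{[A sign]} In the arXiv version of \cite{CEH}, the term with $\av{AB}^2$ has the opposite sign. The sign in \eqref{eq:M} can be checked at short times. If $A=B$ and $A^2=1$, then $\cC_{A,A}(t)=2t^2\av{(W-AWA)^2}+\mathcal O_\prec(|t|^3)$, and $\av{(W-AWA)^2}\to2$. Formula \eqref{eq:M} gives the same coefficient $4$ of $t^2$, whereas the opposite sign gives $0$.
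\item[(iii)] \emph{[Range of validity]} For bounded observables, \eqref{eq:maina} is informative for $|t|\le N^{33/32-\epsilon}$. The exponent $32$ is not optimized. The term $t^2/N^2$ in \eqref{eq:mainb} comes only from our bound on $\varphi_N-\varphi$, and we do not claim that it is sharp. The proof does not cover non-real $\sigma$, for which the covariance of $W$ is not approximately rotation invariant.
\end{itemize}
\end{remark}

\subsection{Physical interpretation of Theorem \ref{thm:OTOC} by two examples}\label{subsec:examples}
We revisit the examples of \cite[Section 2.1]{CEH}. Fix $\alpha,\beta\in(0,1)$, ignoring the rounding of $N^\alpha,N^\beta$ to even integers. Let $A$ be traceless of rank $N^\alpha$ with non-zero eigenvalues $\pm N^{(1-\alpha)/2}$. Then $\av{A^{2j}}=N^{(j-1)(1-\alpha)}$. We consider $1\le |t|\le N$.

\medskip\noindent\textbf{Example 1.} Let $B=A$. The leading term in \eqref{eq:mainb} is of order $1+\varphi(t)^2N^{1-\alpha}$. It relaxes to $1$ at the time $t_{**}\sim N^{(1-\alpha)/3}$. The \emph{relative} error in \eqref{eq:mainb} is $\mathcal O_\prec(N^{-\alpha}+t^2N^{-1-\alpha})$.

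\medskip\noindent\textbf{Example 2.} Let $B$ be defined like $A$, with rank $N^\beta$ and $AB=0$. Then
\[
\cC_{A,B}(t)=1-|\varphi_N(t)|^2+\mathcal O_\prec\big(N^{-(\alpha+\beta)/2}\big)=1-\varphi(t)^2+\mathcal O_\prec\big(N^{-(\alpha+\beta)/2}+t^2/N^2\big).
\]

Table \ref{tab} compares the ranges in which the deterministic formula has a small relative error. Both terms in \eqref{eq:E} are necessary, even if the leading term is allowed to be any function of the spectrum. This is the content of the next proposition, proved in Appendix \ref{app:opt}.

\begin{table}[h]
\begin{tabular}{|l|c|c|}
\hline
&Example 1&Example 2\\ \hline
whole relaxation regime, \cite{CEH}&$\alpha>5/11$&$\alpha+\beta>2/3$\\
whole relaxation regime, \eqref{eq:mainb}&all $\alpha$&all $\alpha,\beta$\\ \hline
time range, \cite{CEH,multiG}&at most $N^{\max\{1/4,\,\alpha-1/2\}}$&at most $N^{\max\{1/4,\,(\alpha+\beta-1)/2\}}$\\
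time range, \eqref{eq:mainb}&$N^{(1+\alpha)/2-\epsilon}$&$N^{1-\epsilon}$\\ \hline
\end{tabular}
\medskip
\caption{Range of the deterministic formula in the two examples.}\label{tab}
\end{table}

\begin{proposition}[Optimality]\label{prop:opt}
Let $W$ be a GUE matrix, fix $\epsilon>0$, and let $4\le|t|\le N^{1-\epsilon}$. Let $Y$ be any function of the eigenvalues of $W$. Then
\[
\big(\E|\cC_{A,B}(t)-Y|^2\big)^{1/2}\gtrsim\cE\big(t,\varphi(t)\big)
\]
in Example 2, where only the first term of \eqref{eq:E} is present. The same holds in Example 1 if $|\varphi(t)|\ge N^{-(1-\alpha)/2+\epsilon}$, in which case the second term dominates.
\end{proposition}

\section{Proof of Theorem \ref{thm:OTOC}: Chains of microscopic functions}\label{sec:chain}

\subsection{Preliminaries}
Let $G(z):=(W-z)^{-1}$, let $\lambda_j$ be the eigenvalues of $W$, and let $m_{\rm sc}$ be the Stieltjes transform of $\rho_{\rm sc}$. We use the isotropic local law \cite{KY,BEKYY} and eigenvalue rigidity \cite{EYY}; see also \cite{AEK} for general variances. They state the following. For fixed $\xi>0$, uniformly in $|E|\le 5$, $N^{-1+\xi}\le s\le1$ and deterministic unit vectors $\bm x,\bm y$,
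\begin{equation}\label{eq:iso}
\big\langle\bm x,(G-m_{\rm sc})(E+\ii s)\bm y\big\rangle\prec (Ns)^{-1/2}.
\end{equation}
Moreover, $\|W\|\le3$ with very high probability, and
\[
\sup_{E}\Big|\frac1N\#\{j:\lambda_j\le E\}-\int_{-\infty}^E\rho_{\rm sc}\Big|\prec\frac1N .
\]
An integration by parts on $[-3,3]$ then gives
\begin{equation}\label{eq:sff}
|\varphi_N(t)-\varphi(t)|\prec|t|/N .
\end{equation}

\subsection{The chain estimate}
Fix a parameter $L$, possibly depending on $N$, and set
\begin{equation}\label{eq:L}
1\le L\le N^{1/16},\qquad\eta:=\frac1{NL},\qquad\Omega:=\{z:|\Re z|\le5,\ |\Im z|\le\eta\}.
\end{equation}
The case $L=1$ suffices for $|t|\le N$. We write $\|f\|_\Omega:=\sup_\Omega|f|$ and
\[
\tn B:=\|B\|_2+\sqrt N\,|\av B| .
\]
For traceless $B$ this is the normalized Hilbert--Schmidt norm.

\begin{theorem}[Chains of microscopic functions]\label{thm:chain}
Let $W$ satisfy Assumption \ref{ass} and fix $k\ge1$. Uniformly in $L$ as in \eqref{eq:L}, in functions $f_1,\dots,f_k$ holomorphic near $\Omega$, and in deterministic matrices $B_1,\dots,B_k$, we have
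\begin{equation}\label{eq:chain}
\big\langle f_1(W)^\circ B_1\cdots f_k(W)^\circ B_k\big\rangle\prec\frac{L^{8k}}{N}\prod_{j=1}^k\|f_j\|_\Omega\,\tn{B_j}.
\end{equation}
\end{theorem}

The proof occupies Sections \ref{sec:rot} and \ref{sec:cum}.

\begin{remark}[Isotropic version]
For unit vectors $\bm x,\bm y$ we have $\tn{\bm y\bm x^*}\le2N^{-1/2}$. So \eqref{eq:chain} also bounds matrix elements of chains. For example, for all $|t|\le N$,
\[
\av{\bm x,\ee^{\ii tW}\bm y}=\varphi_N(t)\av{\bm x,\bm y}+\mathcal O_\prec(N^{-1/2}).
\]
\end{remark}

\subsection{Out-of-time-ordered correlators: Proof of Theorem \ref{thm:OTOC}}\label{subsec:OTOCproof}
Put
\[
\mathfrak p:=\|A\|_4^2\|B\|_4^2,\qquad\mathfrak q:=\|A^2B^2\|_2=\av{A^4B^4}^{1/2}.
\]
We have $\|AB\|_4^4=\av{(A^2B^2)^2}\le\mathfrak q^2$. Hence H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|AB\|_2^2\le\mathfrak p,\qquad\|ABAB\|_2\le\mathfrak q,\qquad\|A\|_2\|BAB\|_2\le\sqrt{\mathfrak p\mathfrak q},
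\end{equation}
and the same with $A$ and $B$ exchanged. Both $\cC_{A,B}(t)$ and the leading term in \eqref{eq:maina} are $\mathcal O(\mathfrak p)$, so \eqref{eq:maina} is trivial for $|t|>N^{17/16}$. Otherwise let $L:=\max\{1,|t|/N\}$ and
\[
U:=\ee^{\ii tW},\quad\phi:=\varphi_N(t),\quad\psi:=\varphi_N(2t),\quad V:=U-\phi,\quad\omega:=\min\{|t|,1\}L^{32}/N .
\]
The matrices $V$, $(U^2)^\circ$ and their adjoints have the form $f(W)^\circ$ with $f(z)=\ee^{\ii sz}-1$ and $|s|\le2|t|$. For these, $\|f\|_\Omega\lesssim\min\{|t|,1\}$. Moreover,
\begin{equation}\label{eq:VV}
V^2=\psi-\phi^2+(U^2)^\circ-2\phi V,\qquad VV^*=V^*V=1-|\phi|^2-\bar\phi V-\phi V^* .
\end{equation}
Let $V_j\in\{V,V^*\}$ and let $X,Y$ be deterministic. We split $X,Y$ into their tracial and traceless parts, and use \eqref{eq:VV} when two factors $V_j$ become adjacent. Theorem \ref{thm:chain} yields
\begin{align}
\av{V_1X}&\prec\omega\|X\|_2,\label{eq:one}\\
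\av{V_1XV_2Y}-\av X\av Y\av{V_1V_2}&\prec\omega\|X\|_2\|Y\|_2,\label{eq:two}\\
\av{V_1XV_2AV_3B}&\prec\omega\big(\|X\|_2\|A\|_2\|B\|_2+|\av X|\,\|AB\|_2\big).\label{eq:three}
\end{align}

Write $\cC_{A,B}(t)=\mathcal D-\mathcal F$ with $\mathcal D:=\av{U^*A^2UB^2}$ and $\mathcal F:=\av{U^*AUBU^*AUB}$, and substitute $U=\phi+V$. By \eqref{eq:one} and \eqref{eq:two},
\[
\mathcal D=|\phi|^2\av{A^2B^2}+\big(1-|\phi|^2\big)\av{A^2}\av{B^2}+\mathcal O_\prec\big(\omega(\mathfrak p+|\phi|\mathfrak q)\big).
\]
We sort the sixteen terms of $\mathcal F$ by their factors $V,V^*$, and use \eqref{eq:holder}.
\begin{itemize}
\item The term without such a factor is $|\phi|^4\av{ABAB}$.
\item The terms with one factor are $\mathcal O_\prec(\omega|\phi|^3\mathfrak q)$ by \eqref{eq:one}.
\item The terms with two cyclically neighboring factors are $|\phi|^2\av{V_1AV_2BAB}$, up to exchanging $A$ and $B$. They are $\mathcal O_\prec(\omega|\phi|^2\sqrt{\mathfrak p\mathfrak q})$ by \eqref{eq:two}.
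\item By \eqref{eq:two} and \eqref{eq:VV}, the terms with two opposite factors sum to
\[
\phi^2\av{V^*ABV^*AB}+\bar\phi^2\av{VBAVBA}=2\av{AB}^2\Re\big[\bar\phi^2(\psi-\phi^2)\big]+\mathcal O_\prec(\omega\mathfrak p).
\]
\item The terms with three factors are $\mathcal O_\prec(\omega\mathfrak p)$, by \eqref{eq:three} with $X=AB$ and its analogue with $A,B$ exchanged.
\item The term with four factors is $\mathcal O_\prec(\omega\av{A^2}\av{B^2})$ by Theorem \ref{thm:chain}.
\end{itemize}
Every error is $\mathcal O_\prec(\omega(\mathfrak p+|\phi|\mathfrak q))$. This proves (a).

For (b), by \eqref{eq:sff}, replacing $(\phi,\psi)$ by $(\varphi(t),\varphi(2t))$ changes each of $|\phi|^2$, $|\phi|^4$ and $\bar\phi^2\psi$ by
\[
\mathcal O_\prec\Big(\frac{|t\varphi(t)|}N+\frac{t^2}{N^2}\Big)=\mathcal O_\prec\Big(\frac{\min\{|t|,1\}}N+\frac{t^2}{N^2}\Big).
\]
Their coefficients in \eqref{eq:M} are $\lesssim\av{A^2}\av{B^2}+\av{A^2B^2}\le2\mathfrak p$. It remains to replace $\phi$ in $\cE(t,\phi)$. Since $\mathfrak q\le\|A\|\|B\|\|AB\|_2\le(N\mathfrak p\av{A^2B^2})^{1/2}$, we have
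\[
\frac{|\phi-\varphi(t)|\,\mathfrak q}{N}\prec\frac{|t|\,\mathfrak q}{N^2}\le\frac{\mathfrak p}N+\frac{t^2}{N^2}\av{A^2B^2}.
\]
This proves (b).\qed

\section{Approximate rotation invariance: Proof of Theorem \ref{thm:chain}}\label{sec:rot}

We embed the moments of the chain in a class of random variables that we call networks, and bound their expectations in three steps.
\begin{itemize}
\item[\bf 1.] \textbf{A priori bounds.} All networks are polynomially bounded, and the rotation invariant ones satisfy the desired bound (Lemma \ref{lem:apriori}).
\item[\bf 2.] \textbf{Rotation identity.} Each network is expressed through networks that are closer to being invariant, plus an error with small expectation (Proposition \ref{prop:err}).
\item[\bf 3.] \textbf{Iteration.} This improves any bound valid for the whole class by a fixed power of $N$ (Proposition \ref{prop:net}).
\end{itemize}
Fix $\delta\in(0,1/16]$ and set
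\begin{equation}\label{eq:theta}
\vartheta:=N^{-\delta}L^{-7},\qquad\Lambda:=\vartheta\sqrt N .
\end{equation}
By \eqref{eq:L}, we have $N^{-1/2}\le\vartheta\le L^{-1}$ and $1\le\Lambda\le\sqrt N$. All estimates are uniform in $L$.

\subsection{Networks}
The index positions of a tensor are called its \emph{slots}. Tensors with the same slots are paired bilinearly, $(\bm S,\bm T):=\sum_{\bm i}S_{\bm i}T_{\bm i}$. For a perfect matching $\pi$ of $2d$ slots, let $\bm\delta_\pi$ be the tensor with entries $\prod_{\{l,l'\}\in\pi}\delta_{i_li_{l'}}$. Let $\Pi$ be the orthogonal projection onto the span of all $\bm\delta_\pi$. The matrix $N^{-d}(\bm\delta_\pi,\bm\delta_{\pi'})$ is the identity up to $\mathcal O(1/N)$. Therefore
\begin{equation}\label{eq:Pi}
\Pi\bm T=\sum_{\pi,\pi'}c_{\pi\pi'}\,(\bm T,N^{-d}\bm\delta_{\pi'})\,\bm\delta_\pi,\qquad|c_{\pi\pi'}|\lesssim1 .
\end{equation}

\begin{definition}[Blocks, vertices, scalars]
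Let $\Gamma:=\{E\pm\ii\eta:|E|\le5\}$, let $r:\Gamma\to\C$ be deterministic and measurable with $|r|\le1$, and let $d\ge1$. The \emph{block} of weight $r$ and \emph{degree} $d$ is the tensor $\bm H$ with $2d$ slots and entries
\[
H_{i_1j_1\dots i_dj_d}:=\int_\Gamma r(z)\prod_{l=1}^d\frac{G_{i_lj_l}(z)}{L}\,|\dd z| .
\]
We call $\bm S:=\Lambda(1-\Pi)\bm H$ a \emph{vertex}, and each number $h:=(\bm H,N^{-d}\bm\delta_\pi)$ a \emph{scalar}, of degree $d$.
\end{definition}

\begin{definition}[Links, networks]
A \emph{link} is either a deterministic vector of norm at most one, which has one \emph{end}, or a deterministic matrix $M$ with $\|M\|_{\rm F}\le1$ and $|\Tr M|\le1$, which has two ends. A matrix link is \emph{heavy} if $\Tr|M|>1$. A \emph{network} is a random variable
\begin{equation}\label{eq:net}
\cN=(\bm R,\bm T),\qquad\bm R=h_1\cdots h_j\,\bm S_1\otimes\dots\otimes\bm S_i .
\end{equation}
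Here the $h$'s are scalars, the $\bm S$'s are vertices, and $\bm T$ is a tensor product of links whose ends are assigned bijectively to the slots of $\bm R$. We allow an additional deterministic prefactor of modulus at most one. The degree of $\cN$ is the sum of the degrees of its vertices and scalars. The class $\fN_K$ consists of all networks with $i+j\le K$ and at most $K$ heavy links.
\end{definition}

The matrix $I/N$ is a link that is not heavy, and $N^{-d}\bm\delta_\pi$ is a product of such links. We will often use the following \emph{joining rule}: contracting ends of links in pairs produces links and numbers of modulus at most one, and creates no heavy link. Indeed, the links are joined into paths and cycles, and a product of two or more matrix links or their transposes has trace norm at most one.

Fix $K$. For $\gamma\ge0$ we consider the statement
\begin{equation}\label{eq:P}
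\mathrm P(\gamma):\qquad\text{for every }D,\quad|\E\cN|\lesssim N^\gamma\quad\text{uniformly in }\cN\in\fN_K\text{ of degree at most }D .
\end{equation}
Here and below the implicit constants may depend on $K,\delta,\gamma$ and the degree. It is essential that the exponents do not depend on the degree.

Networks are holomorphic functions of the $N^2$ entries of $W$ near the set of Hermitian matrices. We write $\partial_{ab}$ for the complex derivative in the direction $E_{ab}$. Let $W^{bc,s}$ be obtained from $W$ by multiplying the entries in positions $(b,c)$ and $(c,b)$ by $s$.

\begin{lemma}[Step 1: A priori bounds]\label{lem:apriori}
Let $\cN\in\fN_K$ have bounded degree.
\begin{itemize}
\item[(a)] For fixed $q\ge0$, all $b,c$ and all indices $i_l,j_l$,
\[
\Big(\E\sup_{0\le s\le1}\big|(\partial_{i_1j_1}\cdots\partial_{i_qj_q}\cN)(W^{bc,s})\big|^2\Big)^{1/2}\lesssim L^qN^{K+1}.
\]
In particular, $\mathrm P(K+1)$ holds.
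\item[(b)] If all links of $\cN$ equal $I/N$, then $|\E\cN|\lesssim N^{1/2}$.
\end{itemize}
\end{lemma}

The proof is given in Appendix \ref{app:apriori}.

\subsection{The rotation identity}
For $J_{ab}:=E_{ab}-E_{ba}$ define
\[
\cL_{ab}F(W):=\frac{\dd}{\dd s}F\big(\ee^{sJ_{ab}}W\ee^{-sJ_{ab}}\big)\Big|_{s=0}.
\]
For orthogonal $O$, replacing $W$ by $OWO^{\mathsf T}$ applies $O$ to every slot of a block. This operation fixes each $\bm\delta_\pi$ and commutes with $\Pi$. Hence scalars are invariant, and $\cL_{ab}\bm R$ is the sum over all slots of $J_{ab}$ applied to that slot.

Choose a slot of $\bm R$ and label it $1$. With $F_{ab}:=\sum_{\bm i}R_{a\bm i}T_{b\bm i}\in\fN_K$, define
\[
\Err(\cN):=\frac1N\sum_{a,b}\cL_{ab}F_{ab}.
\]
Displaying only the slots $1$ and $l$ in the sum over $l$, we compute
\[
\sum_a(\cL_{ab}\bm R)_{a\bm i}=(N-1)R_{b\bm i}+\sum_{l\ne1}\Big(R_{i_l\dots b\dots}-\delta_{i_lb}\sum_aR_{a\dots a\dots}\Big).
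\]
Multiplying by $T_{b\bm i}/N$ and summing gives the exact identity
\begin{equation}\label{eq:rot}
\Big(1-\frac1N\Big)\cN=\sum_{l\ne1}\cN^{\rm con}_l-\frac1N\sum_{l\ne1}\cN_l^{\rm swap}+\Err(\cN).
\end{equation}
In $\cN_l^{\rm swap}$, the link ends at the slots $1$ and $l$ are exchanged. In $\cN_l^{\rm con}$, these two ends are contracted with each other, and the two slots are connected by a new link $I/N$. Both networks are in $\fN_K$, by the joining rule.

\begin{proposition}[Step 2: The error in the rotation identity]\label{prop:err}
Suppose that $\mathrm P(\gamma)$ holds for some $\gamma\ge1$. Then $|\E\Err(\cN)|\lesssim N^{\gamma-\delta}$ for every $\cN\in\fN_K$ of bounded degree and every choice of the slot $1$.
\end{proposition}

This is proved in Section \ref{sec:cum}.

\subsection{Closing the hierarchy}
\begin{proposition}[Step 3: Iteration]\label{prop:net}
The statement $\mathrm P(1)$ holds for every $K$.
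\end{proposition}

\begin{proof}
By Lemma \ref{lem:apriori}(a), it suffices to show that $\mathrm P(\gamma)$ implies $\mathrm P(\gamma-\delta)$ for $\gamma\ge1$. Fix a bound on the degree. We use induction on the number $\nu$ of slots that carry a link other than $I/N$. The case $\nu=0$ is Lemma \ref{lem:apriori}(b).

If $\nu>0$, apply \eqref{eq:rot} at one of these slots. The swap terms contribute $\mathcal O(N^{\gamma-1})$ to the expectation, and the error contributes $\mathcal O(N^{\gamma-\delta})$. If the slot $l$ carries $I/N$, then $\cN_l^{\rm con}$ is $1/N$ times a network in $\fN_K$, and contributes $\mathcal O(N^{\gamma-1})$. Otherwise $\cN_l^{\rm con}$ has at most $\nu-2$ slots with a link other than $I/N$, and the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
We may assume $\|f_j\|_\Omega=\tn{B_j}=1$. Then $M_j:=B_j/\sqrt N$ is a link. The entire function
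\[
\theta(z):=\sqrt{N/\pi}\int_{-4}^4\ee^{-N(z-s)^2}\,\dd s
\]
satisfies $|\theta|\le\ee$ on $\Omega$. It is $1+\mathcal O(\ee^{-N})$ on $[-3,3]$ and $\mathcal O(\ee^{-N})$ on the vertical sides of $\Omega$. On the event $\|W\|\le3$, Cauchy's formula for $f_j\theta$ thus gives
\[
f_j(W)=\int_\Gamma r_j(z)G(z)\,|\dd z|+\mathcal O(\ee^{-N})
\]
in operator norm, with $|r_j|=|f_j\theta|/(2\pi)\le1$. So $f_j(W)^\circ=(L/\Lambda)\bm S_j+\mathcal O(\ee^{-N})$ for a vertex $\bm S_j$ of degree one.

Let $X:=\Tr(\bm S_1M_1\cdots\bm S_kM_k)$. The adjoint of $\bm S_j$ is the vertex with weight $\overline{r_j(\bar z)}$, so $|X|^{2p}\in\fN_{2pk}$. By Proposition \ref{prop:net}, $\E|X|^{2p}\lesssim N$ for every fixed $p$, and hence $X\prec1$. Up to an exponentially small error, the left-hand side of \eqref{eq:chain} equals
\[
N^{-1}\big(\sqrt NL/\Lambda\big)^kX=N^{-1+k\delta}L^{8k}X .
\]
Since $\delta$ is arbitrarily small, \eqref{eq:chain} follows.
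\end{proof}

\section{Cumulant expansion: Proof of Proposition \ref{prop:err}}\label{sec:cum}

Throughout this section we assume $\mathrm P(\gamma)$ with $\gamma\ge1$. We first expand $\E\Err(\cN)$ into sums of networks. A counting argument then shows that all terms are small, except for one type of third order term. That term is handled by a second application of \eqref{eq:rot}.

\subsection{Expansion of the error}
The symbol $\partial_{\{ab\}}$ stands for either $\partial_{ab}$ or $\partial_{ba}$. In a power, each factor may be chosen separately.

\begin{lemma}[Cumulant expansion]\label{lem:cum}
There is $n_0=n_0(K)$ such that, for $F\in\fN_K$ of bounded degree, $\E\cL_{ab}F$ equals $\mathcal O(N^{-2})$ plus a sum of boundedly many terms
\begin{equation}\label{eq:cum}
N^{-(n+1)/2}\sum_c\E\Big[\kappa_{bc}\,\partial_{\{bc\}}^n\partial_{\{ac\}}F-\kappa_{ac}\,\partial_{\{ac\}}^n\partial_{\{bc\}}F\Big],\qquad1\le n\le n_0 .
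\end{equation}
The arrays $\kappa$ are deterministic, bounded and independent of $F$. For $n=1$ they vanish off the diagonal.
\end{lemma}

\begin{proof}
Computing $[J_{ab},W]$ gives
\[
\cL_{ab}=D_{ab}-D_{ba},\qquad D_{ab}:=\sum_c\big(w_{bc}\partial_{ac}+w_{cb}\partial_{ca}\big).
\]
Let $w$ be a centered real or complex random variable, and let $\mathcal K_{i,j}$ be the joint cumulant of $i$ copies of $w$ and $j$ copies of $\bar w$. For smooth $g$,
\[
\E wg(w)=\sum_{1\le i+j\le n_0}\frac{\mathcal K_{i+1,j}}{i!\,j!}\,\E\,\partial_w^i\partial_{\bar w}^jg(w)+\mathcal O\Big(\E\Big[\big(|w|^{n_0+2}+\E|w|^{n_0+2}\big)\sup_{0\le s\le1}|\nabla^{n_0+1}g(sw)|\Big]\Big).
\]
Indeed, the formula is exact for polynomials of degree at most $n_0$, and Taylor's theorem gives the remainder. We apply it to each entry $w_{bc}$ and $w_{cb}$ in $D_{ab}$, conditionally on the other independent entries. By Lemma \ref{lem:apriori}(a), the remainders sum to $\mathcal O((L/\sqrt N)^{n_0+2}N^{K+2})$. This is $\mathcal O(N^{-2})$ for large $n_0$. The terms with $n=i+j\ge2$ have the form \eqref{eq:cum}.

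For $n=1$, since $\sigma$ is real, we have
\[
N\,\E w_{ij}w_{kl}=\delta_{il}\delta_{jk}+\sigma\delta_{ik}\delta_{jl}+\tau\mathbf 1(i=j=k=l),\qquad\tau:=\E\chi_{\rm d}^2-1-\sigma .
\]
So the contribution of $n=1$ to $\E D_{ab}F$ is
\[
\frac1N\sum_c\E\big[\partial_{cb}\partial_{ac}+\partial_{bc}\partial_{ca}+\sigma\partial_{bc}\partial_{ac}+\sigma\partial_{cb}\partial_{ca}\big]F+\frac\tau N\,\E\,\partial_{bb}(\partial_{ab}+\partial_{ba})F .
\]
The sum over $c$ is symmetric in $a$ and $b$, so it cancels in $D_{ab}-D_{ba}$. Only the diagonal term remains.
\end{proof}

We regard the collection $\partial^q\bm R$ of all derivatives of order $q$ as a tensor. It has the \emph{old} slots of $\bm R$, and two \emph{new} slots for each derivative. Let $M$ be the link at the slot $1$ of $\cN$.

Insert \eqref{eq:cum} into $N^{-1}\sum_{a,b}\E\cL_{ab}F_{ab}$. In the first term of \eqref{eq:cum}, the average over $a$ creates a link $I/N$ between the slot $1$ and a new slot, and the end of $M$ formerly at the slot $1$ is contracted with $\bm e_b$. In the second term, the sum over $b$ attaches that end of $M$ to a new slot, and the slot $1$ receives $\bm e_a/N=(I/N)\bm e_a$; here we rename $a$ as $b$. Thus $\E\Err(\cN)$ is $\mathcal O(1)$ plus a sum of boundedly many terms
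\begin{equation}\label{eq:std}
N^{-(n+1)/2}\sum_{b,c}\kappa_{bc}\,\E\big(\partial^{n+1}\bm R,\bm T_{bc}\big).
\end{equation}
The tensor $\bm T_{bc}$ is built from links that do not depend on $b,c$, at most $K$ of them heavy, and from $n+1$ \emph{copies} of each of $\bm e_b$ and $\bm e_c$. They are placed as follows.
\begin{itemize}
\item[(T1)] Every old slot carries an end of a link.
\item[(T2)] Every derivative carries a copy of $\bm e_c$ in one of its two slots. For $n$ derivatives, the other slot carries a copy of $\bm e_b$. For the remaining derivative, the other slot carries an end of a link; we call it the \emph{special} slot.
\item[(T3)] The last copy of $\bm e_b$ is contracted either with the above end of $M$ or with an end of a link $I/N$.
\end{itemize}

\begin{lemma}[Derivatives]\label{lem:der}
Let $q\ge1$ be fixed. Applied to a vertex or a scalar, $L^{-q}\partial^q$ gives a linear combination of boundedly many tensors, with bounded deterministic coefficients. Each tensor has one of the following types.
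\begin{itemize}
\item[(A)] A vertex $\bm S'$, all new slots being slots of $\bm S'$. Either the old slots are the remaining slots of $\bm S'$, or the old slots are matched among themselves by some $\bm\delta_\pi$ and the remaining slots of $\bm S'$ are closed by links $I/N$.
\item[(B)] A tensor $h\bm\delta_\pi$, where $h$ is a scalar and $\pi$ matches old slots with old ones and new slots with new ones.
\item[(C)] A tensor $\Lambda h\bm\delta_\pi$, where $h$ is a scalar and $\pi$ matches at least two new slots with old ones.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\bm H$ be the underlying block, of degree $d$. Since $\partial_{ab}G_{ij}=-G_{ia}G_{bj}$, the tensor $L^{-q}\partial^q\bm H$ is a signed sum of boundedly many slot permutations of the block $\bm H'$ of the same weight and degree $d+q$. By \eqref{eq:Pi}, $\bm H'$ equals $\Lambda^{-1}\bm S'$ plus a bounded linear combination of tensors $h\bm\delta_\pi$.

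Contracting the old slots of $\bm\delta_\pi$ with $N^{-d}\bm\delta_{\pi'}$ gives $N^{j-d}\bm\delta_{\pi''}$, where $\pi''$ is a matching of the new slots. Here $j$ is the number of closed loops, which is at most the number of pairs of old slots in $\pi$. For a scalar, this and $\Lambda\ge1$ show that only the types (A) and (B) occur.

For a vertex, we apply $\Lambda(1-\Pi)$ to the old slots. By \eqref{eq:Pi}, the part $\Lambda^{-1}\bm S'$ gives type (A). If $\pi$ matches no new slot with an old one, then $1-\Pi$ annihilates $h\bm\delta_\pi$. Otherwise there are at least two such pairs, by parity, and $\Lambda h\bm\delta_\pi$ has type (C). In this case $j\le d-1$, so $\Lambda h\Pi\bm\delta_\pi$ gives type (B) with coefficients $\mathcal O(\Lambda/N)$.
\end{proof}

We apply the Leibniz rule and Lemma \ref{lem:der} to \eqref{eq:std}. In a resulting term, let $m$ be the number of factors of type (C), and set $u:=n+1-m\ge0$. By \eqref{eq:theta}, the term has the form
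\begin{equation}\label{eq:term}
(L\vartheta)^m\Big(\frac L{\sqrt N}\Big)^u\,\Sigma,\qquad\Sigma:=\sum_{b,c}\kappa_{bc}\,\E\mathcal X_{bc},
\end{equation}
where $\mathcal X_{bc}$ is the contraction that remains after all factors $L$ and the $m$ factors $\Lambda$ have been extracted.

\subsection{Counting}
In $\mathcal X_{bc}$, each copy of $\bm e_b$ or $\bm e_c$ is in exactly one of three situations:
\begin{itemize}
\item it is \emph{free} if it sits in a slot of a vertex;
\item it is \emph{paired} if a matching contracts it with another copy;
\item it is \emph{absorbed} if it is contracted with an end of a link.
\end{itemize}
By (T1), a copy in a new slot that is matched with an old slot is absorbed. Let $p_b$ and $p_c$ be the numbers of absorbed copies of $\bm e_b$ and $\bm e_c$. By (T3), $p_b\ge1$. A pair of one $\bm e_b$ and one $\bm e_c$ is called \emph{mixed} and gives a factor $\delta_{bc}$. The other pairs give a factor one.

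The matchings join the links into paths and cycles. A path that contains an absorbed copy contains one or two of them. It evaluates to a coordinate of a vector link, or to a row, a column or an entry of a matrix link. Call the norm of this number or vector the \emph{size} $\mu$ of the path. It depends on $b$, on $c$, or on both, according to the copies in the path, and the sum of $\mu^2$ over these variables is at most one.

Differentiation preserves the total number of vertices and scalars. So, by the joining rule, $\mathcal X_{bc}$ is the product of all sizes, possibly of $\delta_{bc}$, and of a network in $\fN_K$ of bounded degree. The statement $\mathrm P(\gamma)$ applies to this network.

Let $g_b$ be the minimum of $2$ and the number of paths that contain a copy of $\bm e_b$, and define $g_c$ likewise. Then $g_b\ge1$, and for $i\in\{b,c\}$,
\begin{equation}\label{eq:pg}
p_i\ge1\ \Longrightarrow\ g_i\ge1,\qquad\qquad p_i\ge3\ \Longrightarrow\ g_i=2 .
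\end{equation}
Apply the Cauchy--Schwarz inequality first in $c$ and then in $b$, bounding any size beyond the first two by its $\ell^2$-norm in the current variable. This gives
\begin{equation}\label{eq:CS}
|\Sigma|\lesssim N^{\gamma+2-(g_b+g_c)/2}.
\end{equation}
If $n=1$, or if there is a mixed pair, then only $b=c$ contributes, and $p_b\ge1$ gives
\begin{equation}\label{eq:diag}
|\Sigma|\lesssim N^{\gamma+1/2}.
\end{equation}
Finally, suppose that $\mathcal X_{bc}$ depends on $c$ only through a single free copy of $\bm e_c$ and a deterministic numerical factor $y_c$. For fixed $b$, the sum over $c$ then replaces this copy by the vector $\sum_c\kappa_{bc}y_c\bm e_c$. Normalizing this vector, and then summing over $b$ with $g_b\ge1$, we obtain
\begin{equation}\label{eq:resum}
|\Sigma|\lesssim N^{\gamma+1/2}\Big(\sum_c|y_c|^2\Big)^{1/2}.
\end{equation}

\begin{lemma}[Counting]\label{lem:count}
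In every term \eqref{eq:term}, $|\Sigma|\lesssim N^{\gamma+\min\{u,3\}/2}$.
\end{lemma}

\begin{proof}
For $u\ge3$ this follows from \eqref{eq:CS} and $g_b\ge1$.

If $u=0$, every differentiated factor has type (C) and carries exactly one derivative. Hence all copies are absorbed. For $n\ge2$ we get $g_b=g_c=2$ from \eqref{eq:pg}, and \eqref{eq:CS} applies. For $n=1$ we have $b=c$, and the four copies lie on at least two paths. The Cauchy--Schwarz inequality in $b$ gives $|\Sigma|\lesssim N^\gamma$.

For $u\in\{1,2\}$, by \eqref{eq:diag} we may assume that $n\ge2$ and that there is no mixed pair.

\smallskip\noindent\emph{Case $u=2$.} If $p_c\ge1$ or $p_b\ge3$, then $g_b+g_c\ge2$ and \eqref{eq:CS} applies. So suppose that $p_c=0$ and $p_b\le2$. In a factor of type (C), the copies of $\bm e_c$ must then be paired among themselves. Thus its number of derivatives is even. This number is at most $u+1=3$, so it equals two. The other two new slots of the factor must be matched with old slots. One of them is the special slot, since otherwise $p_b\ge3$ by (T3). There is only one special slot, so $m\le1$.

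Since $n+1=m+2$ and $n\ge2$, we conclude that $m=1$ and $n=2$. Two copies of $\bm e_c$ are paired with each other. The third is neither absorbed nor paired, so it is free. Now \eqref{eq:resum} with $y_c=1$ gives $|\Sigma|\lesssim N^{\gamma+1}$.

\smallskip\noindent\emph{Case $u=1$.} Here $m=n\ge2$. Some factor of type (C) carries exactly one derivative, so $p_c\ge1$. At least $2m$ new slots are matched with old ones, and at most one of them is special. Together with (T3), this gives $p_b+p_c\ge2n$. If $p_b\ge3$ or $p_c\ge3$, then $g_b+g_c\ge3$ and \eqref{eq:CS} applies.

Otherwise $n=2$ and $p_b=p_c=2$, and the third copy of $\bm e_c$ is free. If the two absorbed copies of $\bm e_c$ lie on different paths, then again $g_b+g_c\ge3$. If they lie on the same path, this path evaluates to $y_c=\widetilde M_{cc}$ for a matrix link $\widetilde M$. Then \eqref{eq:resum} gives $|\Sigma|\lesssim N^{\gamma+1/2}$.
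\end{proof}

By Lemma \ref{lem:count}, the term \eqref{eq:term} is
\[
\mathcal O\Big((L\vartheta)^mL^3\big(L/\sqrt N\big)^{(u-3)_+}N^\gamma\Big).
\]
Since $N^{-1/2}\le\vartheta\le L^{-1}$, this is $\mathcal O(L^4\vartheta N^\gamma)$ if $m\ge1$, or if $m=0$ and $n\ge3$. For $m=0$ and $n=1$ the same bound follows from \eqref{eq:diag}.

\subsection{The third order terms}
It remains to treat $m=0$ and $n=2$, where \eqref{eq:term} equals $L^3N^{-3/2}\Sigma$. If there is a mixed pair, or if $p_c\ge1$, then $|\Sigma|\lesssim N^{\gamma+1}$ by \eqref{eq:diag} or \eqref{eq:CS}. Otherwise the number of free copies of $\bm e_c$ is one or three. If it is one, \eqref{eq:resum} gives the same bound. All these terms are $\mathcal O(L^4\vartheta N^\gamma)$.

For the case of three free copies, define
\[
Q_D:=\sup\Big|\frac1N\sum_c\kappa_c\,\E\cN_c\Big| .
\]
The supremum runs over deterministic $|\kappa_c|\le1$ and over families $\cN_c\in\fN_K$ of degree at most $D$ in which three links equal $\bm e_c$ and nothing else depends on $c$.

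Let $M[b]$ be the contraction with $\bm e_b$ of the end of $M$ at the slot $1$. The path containing the copy in (T3) has size at most $\|M[b]\|$ or $1/N$, according to the two alternatives in (T3). We sum over $c$ for fixed $b$, and then over $b$. Collecting all cases, for any $\cN\in\fN_K$ of degree at most $D$ we have proved
\begin{equation}\label{eq:master}
|\E\Err(\cN)|\lesssim L^4\vartheta N^\gamma+\frac{L^3}{\sqrt N}\Big(1+\sum_b\|M[b]\|\Big)Q_{D+3}.
\end{equation}

\begin{lemma}[Three equal indices]\label{lem:Q}
For every fixed $D$ we have $Q_D\lesssim L^4\vartheta N^\gamma$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:rot} to $\cN_c$ at one of the three slots carrying $\bm e_c$. Then $M=\bm e_c$, so $\sum_b\|M[b]\|=1$. By \eqref{eq:master} and the trivial bound $Q_{D+3}\lesssim N^\gamma$,
\[
|\E\Err(\cN_c)|\lesssim L^4\vartheta N^\gamma+L^3N^{\gamma-1/2}\lesssim L^4\vartheta N^\gamma .
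\]
The swap terms contribute $\mathcal O(N^{\gamma-1})$.

Consider the contraction term for a slot $l$. If $l$ carries one of the other two links $\bm e_c$, then only a single link $\bm e_c$ is left. The average over $c$ replaces it by $N^{-1}\sum_c\kappa_c\bm e_c$, which has norm at most $N^{-1/2}$. If $l$ carries a link $\widetilde M$ independent of $c$, then the contraction term is $\|\widetilde M[c]\|$ times a network, and $N^{-1}\sum_c\|\widetilde M[c]\|\le N^{-1/2}$. In both cases the contribution is $\mathcal O(N^{\gamma-1/2})$.
\end{proof}

For a general link we have $\sum_b\|M[b]\|\le\sqrt N$. Hence \eqref{eq:master}, Lemma \ref{lem:Q} and \eqref{eq:theta} give
\[
|\E\Err(\cN)|\lesssim L^7\vartheta N^\gamma=N^{\gamma-\delta}.
\]
This proves Proposition \ref{prop:err}.\qed

\appendix
\section{Additional technical results}

\subsection{A priori bounds: Proof of Lemma \ref{lem:apriori}}\label{app:apriori}
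Let $G^s$ be the resolvent of $W^{bc,s}$. We first show that, for deterministic unit vectors $\bm x,\bm y$,
\begin{equation}\label{eq:Gbound}
\sup_{0\le s\le1}\ \sup_{z\in\Gamma}\big|\av{\bm x,G^s(z)\bm y}\big|\prec L .
\end{equation}
The spectral measure of $W$ in the state $\bm x$ gives mass at most $2v\Im\av{\bm x,G(E+\ii v)\bm x}$ to $[E-v,E+v]$. We use \eqref{eq:iso} with $v=N^{-1+\xi}$ and arbitrarily small $\xi$. This shows that all intervals in a partition of $[-3,3]$ with mesh $1/N$ simultaneously have mass $\mathcal O_\prec(1/N)$. Therefore
\[
\sup_{z\in\Gamma}\av{\bm x,|G(z)|\bm x}\prec\frac1N\sum_{j=0}^{8N}\frac1{\eta+j/N}\lesssim L+\log N .
\]
By the Cauchy--Schwarz inequality, \eqref{eq:Gbound} holds for $s=1$. Let $Z_s$ be the maximum of $|\av{\bm v,G^s(z)\bm v'}|$ over $z\in\Gamma$ and $\bm v,\bm v'\in\{\bm x,\bm y,\bm e_b,\bm e_c\}$. The resolvent identity gives $Z_s\le Z_1+2|w_{bc}|Z_1Z_s$. Since $|w_{bc}|Z_1\prec LN^{-1/2}$, with very high probability $Z_s\le2Z_1$ for all $s$. This proves \eqref{eq:Gbound}.

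Since $\|G^s(z)\|\le NL$, all quantities below are deterministically bounded by a power of $N$. So the bounds $\prec$ imply bounds on all fixed moments, up to a factor $N^\xi$.

\smallskip
(a) Let $\bm X=\bm x_1\otimes\dots\otimes\bm x_{2d}$ be a product of deterministic unit vectors. By \eqref{eq:Gbound}, each derivative of order $q$ of $(\bm H,\bm X)$ is $\mathcal O_\prec(L^q)$ at $W^{bc,s}$, simultaneously for all $s$. The same holds for scalars, which are averages of such quantities. By \eqref{eq:Pi} and $|(\bm\delta_\pi,\bm X)|\le1$, it also holds for $\Lambda^{-1}(\bm S,\bm X)$.

Now insert the singular value decomposition of each matrix link. The singular values of a heavy link sum to at most $\sqrt N$, and those of any other link to at most one. So the derivative of $\cN$ is $\mathcal O_\prec(L^q\Lambda^KN^{K/2})=\mathcal O_\prec(L^qN^K)$. This proves (a).

\smallskip
(b) Let $O$ be Haar distributed on $SO(N)$ and independent of $W$. We use two classical facts. For $N>2d$, the invariants of $SO(N)$ in $(\C^N)^{\otimes2d}$ are spanned by the $\bm\delta_\pi$, so that $\E_OO^{\otimes2d}=\Pi$ \cite{Weyl}. Moreover, for smooth $F$ and fixed $p\ge2$,
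\begin{equation}\label{eq:poincare}
\|F-\E_OF\|_{L^p}\lesssim N^{-1/2}\big\||\nabla F|\big\|_{L^p},\qquad|\nabla F(O)|^2:=\sum_{a<b}\Big|\frac{\dd}{\dd s}F(\ee^{sJ_{ab}}O)\big|_{s=0}\Big|^2 .
\end{equation}
This follows from the logarithmic Sobolev inequality on $SO(N)$ \cite[Chapter 5]{Meckes} by \cite{AS}.

Take $F(O):=(\bm H(OWO^{\mathsf T}),\bm X)$. Then $(\bm S(OWO^{\mathsf T}),\bm X)=\Lambda(F-\E_OF)$. We have $|\nabla F|\lesssim\sum_l\|\bm v_l\|$, where $\bm v_l$ is the contraction of $\bm H(OWO^{\mathsf T})$ with all $\bm x_{l'}$, $l'\ne l$. This vector is obtained by applying the matrix
\[
O\Big(\int_\Gamma\widetilde r(z)\,L^{-1}G(z)\,|\dd z|\Big)O^{\mathsf T},
\]
or its transpose, to a unit vector. Here $\widetilde r$ is $r$ times $d-1$ matrix elements of $G/L$ between unit vectors independent of $W$. By \eqref{eq:Gbound}, $\sup_\Gamma|\widetilde r|\prec1$. Since $\int_\Gamma|\lambda-z|^{-1}|\dd z|\lesssim\log N$ for all real $\lambda$, the spectral theorem gives $\|\bm v_l\|\prec1$. By \eqref{eq:poincare} and $\Lambda\le\sqrt N$, for fixed $p$ and $\xi>0$,
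\begin{equation}\label{eq:haar}
\Big(\E_W\E_O\big|\big(\bm S(OWO^{\mathsf T}),\bm X\big)\big|^p\Big)^{1/p}\lesssim N^\xi .
\end{equation}
If all links equal $I/N$, then $\cN(W)=\cN(OWO^{\mathsf T})$, and $\bm T$ is an average of tensor products of basis vectors. H\"older's inequality, \eqref{eq:haar} and the bound $h\prec1$ on the scalars give $|\E\cN|\lesssim N^{K\xi}$. This proves (b).\qed

\subsection{Optimality: Proof of Proposition \ref{prop:opt}}\label{app:opt}
We keep the notation of Section \ref{subsec:OTOCproof}. By \eqref{eq:sff} and $|t|\ge4$, we have $|\phi|,|\psi|\le1/3$ with very high probability. For Hermitian $n\times n$ matrices $X,Z$ and a Haar unitary $\mathcal U$, Schur orthogonality on the traceless matrices gives
\begin{equation}\label{eq:schur}
\operatorname{Var}\Tr(\mathcal UX\mathcal U^*Z)=\frac{\|\mathring X\|_{\rm F}^2\,\|\mathring Z\|_{\rm F}^2}{n^2-1}.
\end{equation}
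Replacing $W$ by $\mathcal U^*W\mathcal U$, with an independent unitary $\mathcal U$, changes neither its law nor $Y$. So it suffices to bound the variance over $\mathcal U$ from below.

\smallskip\noindent\emph{Example 2.} As $AB=0$, only the term of $\mathcal F$ with four factors $V,V^*$ survives. Thus $\mathcal F\prec1/N$, which is negligible. Let $P$ be the projection onto $\ker B$. Take $\mathcal U$ Haar distributed on $\ker B$ and equal to the identity on the range of $B$. Then $\mathcal D$ becomes $N^{-1}\Tr(\mathcal UA^2\mathcal U^*Z)$ with $Z:=PUB^2U^*P$.

Both $A^2$ and $Z$ act on $\ker B$ and have rank $o(N)$. So removing their traces changes their Frobenius norms only by a factor $1-o(1)$. By \eqref{eq:two},
\[
\av Z=\av{V^*PVB^2}=\av P\big(1-|\phi|^2\big)+\mathcal O_\prec(N^{-1/2}).
\]
Hence $\|Z\|_{\rm F}^2\ge N^{-\beta}(\Tr Z)^2\gtrsim N^{2-\beta}$ with very high probability, while $\|A^2\|_{\rm F}^2=N^{2-\alpha}$. By \eqref{eq:schur}, the variance of $\mathcal D$ over $\mathcal U$ is $\gtrsim N^{-\alpha-\beta}=\cE(t,\varphi(t))^2$.

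\smallskip\noindent\emph{Example 1.} Here $\mathfrak p=\|A\|_2\|A^3\|_2=N^{1-\alpha}$. We repeat the expansion of Section \ref{subsec:OTOCproof} and keep the terms with a single factor $V$ or $V^*$. This gives
\[
\cC_{A,A}(t)=\cM(\phi,\psi)+\big(1-2|\phi|^2\big)\av{XA^4}+\mathcal O_\prec(N^{-\alpha}),\qquad X:=\bar\phi V+\phi V^* .
\]
By \eqref{eq:VV}, $\av{X^2}\ge2|\phi|^2(1-2|\phi|^2-|\psi|)\gtrsim|\phi|^2$. The assumption on $\varphi(t)$ implies $|t|\le1/|\varphi(t)|\le N^{1/2-\epsilon}$. So \eqref{eq:sff} gives $|\phi|\ge|\varphi(t)|/2$ with very high probability.

Take $\mathcal U$ Haar distributed on the full unitary group. By \eqref{eq:schur}, the standard deviation of $\av{XA^4}$ over $\mathcal U$ is $\gtrsim|\varphi(t)|\av{A^8}^{1/2}/N$. This quantity is comparable to $\cE(t,\varphi(t))$, and it exceeds $N^{-\alpha}$ by a factor of at least $N^\epsilon$. The claim follows.\qed

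\end{document}
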